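\documentclass[12pt]{article}
\usepackage{amssymb,a4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Res{{\rm Res}}
\def\wt{{\rm wt}\,}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\1{{\bf 1}}
\def \pf{\noindent {\bf Proof: \,}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large {\bf Rationality does not imply $C_2$-cofiniteness\\ in odd characteristic}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a self-dual form of the rank one Heisenberg vertex algebra over the ring of algebraic integers. Its reduction at every odd prime is a rational vertex operator algebra with a unique irreducible admissible module, and is neither $C_2$-cofinite nor regular. Thus Zhu's conjecture fails in every odd characteristic. We determine the bimodules $A_{n,m}$ of this example. We also show that in odd characteristic a simple vertex operator algebra with semisimple Zhu algebra need not be rational. Over $\C$, where we do not settle the conjecture, we prove that rationality alone bounds $\dim A_{n,m}(V)$ exponentially. 2020MSC: 17B69
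\end{abstract}

\section{Introduction}

Most general theorems on the representations of a vertex operator algebra $V$ rest on two hypotheses which go back to \cite{Z}. One is rationality, the complete reducibility of admissible modules. The other is $C_2$-cofiniteness. For $V$ of CFT type the two together amount to regularity \cite{DLM1}, \cite{L}, \cite{ABD}. Two statements about rationality have been sought for a long time:
\begin{enumerate}
\item[(A)] A rational vertex operator algebra is $C_2$-cofinite and regular.
\item[(B)] A simple vertex operator algebra is rational if its Zhu algebra $A(V)$ is semisimple and its irreducible admissible modules are ordinary.
\end{enumerate}
Statement (A) is known as Zhu's conjecture (see \cite{Z}, \cite{DLM1}). It was verified in \cite{SY} for two classes of algebras generated in low weights, and it is known that a rational vertex operator algebra over $\C$ is finitely generated \cite{DZ}. Statement (B) was put forward by Dong and Jiang \cite{DJ2} as an application of their bimodules $A_{n,m}(V)$ \cite{DJ1}. McRae \cite{M} proved it for $\Z_+$-graded, self-dual, $C_2$-cofinite $V$.

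Both statements make sense over any field of characteristic different from $2$, where Zhu's algebra, its higher analogues and the bimodules have been studied in \cite{DR}, \cite{R} and \cite{G}. The main purpose of this paper is to show that both are false in every odd characteristic. The counterexample to (A) is a reduction of the free boson $M(1)$.

\begin{theorem}\label{tA}
The orthonormal monomial basis of $M(1)$ spans a self-dual vertex algebra over the ring $R$ of algebraic integers. Let $\F$ be an algebraically closed field of characteristic $p>2$, and let $H$ be the reduction of this form along any ring homomorphism $R\to\F$. Then:

(1) $H$ is a simple self-dual vertex operator algebra of CFT type and central charge $1$, with graded dimension $\prod_{n\geq1}(1-t^n)^{-1}$.

(2) Every admissible $H$-module is a direct sum of copies of $H$. In particular $H$ is rational. Moreover
\begin{equation}\label{ebim}
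A_{n,m}(H)\cong\bigoplus_{l=0}^{\min\{m,n\}}\Hom_{\F}(H_{m-l},H_{n-l}).
\end{equation}

(3) $H$ is not $C_2$-cofinite, not regular and not finitely generated.
\end{theorem}

\begin{theorem}\label{tB}
Over $\F$ there is a simple vertex operator algebra $B$ of CFT type such that $A(B)=\F$ and $B$ is its only irreducible admissible module, but $B$ is not rational.
\end{theorem}

Formula (\ref{ebim}) is the one found in \cite{DJ1} for a holomorphic vertex operator algebra over $\C$. So this structure of the bimodules does not formally imply $C_2$-cofiniteness, and a proof of (A) or (B) has to use characteristic zero in an essential way. From $H$ we also obtain uncountably many rational vertex operator algebras of central charge $1$. Their graded dimensions can grow arbitrarily fast, and in general are not modular (Corollary \ref{cfam}).

We do not decide (A) or (B) over $\C$, nor for finitely generated algebras over $\F$. What we can prove over $\C$ is that two consequences of regularity, both false over $\F$, follow from rationality with no further hypothesis. Write $u(k)=u_{\wt u-1+k}$ for homogeneous $u$, and extend linearly. This is the mode of $u$ which lowers degrees by $k$.

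\begin{theorem}\label{tC}
Let $V$ be a rational vertex operator algebra over $\C$. There are positive integers $N$ and $C$ with the following properties, where $d=\dim V_{\leq N}$.

(1) $\dim W(n)\leq C(d+1)^n$ for every irreducible admissible module $W$, and $\dim A_{n,m}(V)\leq C(d+1)^{n+m}$. In particular the graded dimensions of $V$ and of its irreducible modules converge for $0<|t|<1/(d+1)$.

(2) A weak module $M$ is a direct sum of irreducible ordinary modules if and only if each vector of $M$ is killed by all sufficiently long products of operators $u(k)$ with $u\in V_{\leq N}$ and $k\geq1$.
\end{theorem}

The closest earlier work is that of Li and Mu \cite{LM}. They reduced the polynomial form of the Heisenberg algebra modulo $p$. This reduction is not simple, and they proved complete reducibility for its simple quotients. Our Lemmas \ref{lmodes} and \ref{lsvn} adapt their argument. The new point is the choice of form. Its reduction stays simple, and turns out to be a product of infinitely many commuting copies of the graded simple quotient of \cite{LM}, with fields in the variables $z,z^p,z^{p^2},\ldots$. The conformal vector belongs to the first copy and does not see the others. The form differs from those coming from lattice vertex algebras \cite{B}, \cite{DG} in that it uses square roots. Quotients by $p$-th powers of the kind used for Theorem \ref{tB} appear in \cite{AW}.

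Section 2 fixes the definitions. In Section 3 we construct the integral form and a family of vectors in its reduction. Theorem \ref{tA} is proved in Section 4 and Theorem \ref{tB} in Section 5. Section 6 deals with characteristic zero, and the congruences we need are collected in the Appendix. For the formal calculus of vertex operators we refer to \cite{FLM} and \cite{LL}.

\section{Vertex operator algebras over $\F$}

Vertex algebras and their weak modules are defined over any commutative ring by the usual axioms \cite{B}. The Jacobi identity reads
\begin{equation}\label{ejac}
\sum_{i\geq0}\binom{m}{i}(u_{r+i}v)_{m+n-i}=\sum_{i\geq0}(-1)^i\binom{r}{i}\bigl(u_{m+r-i}v_{n+i}-(-1)^rv_{n+r-i}u_{m+i}\bigr).
\end{equation}
Put $D^{(j)}v=v_{-j-1}\1$. Split $Y(u,z)=Y^-(u,z)+Y^+(u,z)$, where $Y^-$ contains the modes $u_n$ with $n<0$. On any weak module one has
\begin{align}
[u_m,v_n]&=\sum_{i\geq0}\binom{m}{i}(u_iv)_{m+n-i},\label{ecom}\\
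Y(D^{(j)}v,z)&=\sum_{n\in\Z}\binom{-n-1}{j}v_nz^{-n-1-j},\label{eder}\\
Y(u_{-1}v,z)&=Y^-(u,z)Y(v,z)+Y(v,z)Y^+(u,z).\label{enop}
\end{align}
Suppose that a set $X$ generates the vertex algebra. By the case $m=0$ of (\ref{ejac}), a subspace of a weak module which is stable under the modes of $X$ is a submodule. Likewise, a linear map of weak modules commuting with these modes is a homomorphism.

Throughout, $\F$ is an algebraically closed field of characteristic $p>2$. Following \cite{DR}, a {\em vertex operator algebra} over $\F$ is a vertex algebra $V=\bigoplus_{n\in\Z}V_n$ with $\dim V_n<\infty$, $V_n=0$ for $n\ll0$ and $u(k)V_n\subset V_{n-k}$, together with a vector $\omega\in V_2$. The operators $L(n)=\omega(n)$ are required to satisfy the Virasoro relations, $L(-1)=D^{(1)}$, and $L(0)=n$ on $V_n$. We say that $V$ is of {\em CFT type} if $V_0=\F\1$ and $V_n=0$ for $n<0$.

An {\em admissible} module is a weak module $M=\bigoplus_{n\geq0}M(n)$ with $u(k)M(n)\subset M(n-k)$. We allow $M(0)=0$, and identify modules which differ by a shift of degrees. We call $V$ {\em rational} if every admissible module is a direct sum of irreducible admissible modules, and {\em regular} if every weak module is a direct sum of irreducible ordinary modules. Irreducible ordinary modules are admissible. We call $V$ {\em $C_2$-cofinite} if
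$$C_2(V)={\rm span}\{u_{-j}v\mid u,v\in V,\ j\geq2\}$$
has finite codimension. Some authors use only $j=2$. That gives a subspace of $C_2(V)$, so our examples fail to be $C_2$-cofinite in that sense as well.

Finally, we define $A_{n,m}(V)$ to be the quotient of $V$ by the space of all $u$ such that $u(m-n)M(m)=0$ for every admissible module $M$, and we put $A(V)=A_{0,0}(V)$. Over $\C$ these are the bimodules of Dong and Jiang, by \cite[Section 4]{DJ1}. We will use Lemma 4.1 of \cite{DJ1}, whose proof involves only integer coefficients. For $m,n,l\geq0$ and homogeneous $u$, it says that on $M(m)$
\begin{equation}\label{eprod}
u(l-n)\,v(m-l)=(u*_{m,l}^nv)(m-n),
\end{equation}
where
$$u*_{m,l}^nv=\sum_{i=0}^{l}(-1)^i\binom{m+n-l+i}{i}\Res_z\frac{(1+z)^{\wt u+m}}{z^{m+n-l+i+1}}Y(u,z)v.$$

\section{A self-dual form of $M(1)$}

Let $M(1)=\C[h(-1),h(-2),\ldots]$ be the Heisenberg vertex operator algebra \cite{FLM}, with $[h(m),h(n)]=m\delta_{m+n,0}$ and $\omega=\frac12h(-1)^2\1$. Let $R\subset\C$ be the ring of all algebraic integers. Square roots of positive numbers are taken to be positive.

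For a finitely supported sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ of nonnegative integers set $\lambda!=\prod_n\lambda_n!$ and
$$b_n=\frac{h(-n)}{\sqrt n},\qquad e_\lambda=\frac{1}{\sqrt{\lambda!}}\prod_nb_n^{\lambda_n}\,\1,\qquad H_R=\bigoplus_\lambda Re_\lambda.$$
The structure constants in this basis involve the algebraic integers
\begin{align*}
\alpha_{n,l}&=\sqrt{\frac ln}\binom{l-1}{n-1}=\sqrt{\binom{l}{n}\binom{l-1}{n-1}}\qquad(l\geq n\geq1),\\
\beta_{n,l}&=\sqrt{\frac ln}\binom{-l-1}{n-1}=(-1)^{n-1}\sqrt{\binom{n+l-1}{n}\binom{n+l-1}{l}}\qquad(n,l\geq1).
\end{align*}

A {\em diagram} $\Gamma$ of type $(\lambda,\mu,\nu)$ consists of nonnegative integers $i_{n,l}$ $(n,l\geq1)$, $j_{n,l}$ $(l\geq n\geq1)$ and $g_l$ $(l\geq1)$ such that
\begin{equation}\label{edia}
\lambda_n=\sum_li_{n,l}+\sum_lj_{n,l},\qquad\mu_l=\sum_ni_{n,l}+g_l,\qquad\nu_l=\sum_nj_{n,l}+g_l.
\end{equation}
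Each of these equations splits its left side into parts, and so defines a multinomial coefficient. Let $m(\Gamma)$ be the product of all these coefficients. Every entry of $\Gamma$ occurs in exactly two of the equations, so
$$m(\Gamma)=\frac{\lambda!\,\mu!\,\nu!}{\bigl(\prod i_{n,l}!\prod j_{n,l}!\prod g_l!\bigr)^2}.$$

\begin{lem}\label{lwick}
The coefficient of $e_\nu$ in $Y(e_\lambda,z)e_\mu$ is the finite sum
$$\sum_\Gamma\sqrt{m(\Gamma)}\ \prod_{n,l}\bigl(\beta_{n,l}z^{-n-l}\bigr)^{i_{n,l}}\prod_{l\geq n}\bigl(\alpha_{n,l}z^{l-n}\bigr)^{j_{n,l}}$$
over the diagrams of type $(\lambda,\mu,\nu)$.
\end{lem}

\pf For $l\geq1$ the operator $h(l)$ acts as $\sqrt l\,\partial/\partial b_l$, and $h(0)=0$. Hence
$$Y(b_n\1,z)=\frac1{\sqrt n}\sum_{k\in\Z}\binom{-k-1}{n-1}h(k)z^{-k-n}=\sum_{l\geq n}\alpha_{n,l}z^{l-n}b_l+\sum_{l\geq1}\beta_{n,l}z^{-n-l}\frac{\partial}{\partial b_l}.$$
For formal variables $s=(s_1,s_2,\ldots)$ put $E(s)=\exp(\sum s_nb_n)\1=\sum_\lambda s^\lambda e_\lambda/\sqrt{\lambda!}$. The vertex operator of a monomial in the $b_n$ is the normally ordered product of the fields above. Therefore
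$$Y(E(s),z)E(t)=\exp\Bigl(\sum_{n,l}\beta_{n,l}z^{-n-l}s_nt_l+\sum_{l\geq n}\alpha_{n,l}z^{l-n}s_nb_l+\sum_lt_lb_l\Bigr)\1.$$
Expand the right side, calling the exponents of the three kinds of terms $i_{n,l}$, $j_{n,l}$ and $g_l$. Take the coefficient of $s^\lambda t^\mu b^\nu$ and multiply it by $\sqrt{\lambda!\,\mu!\,\nu!}$. \qed

\begin{prop}\label{pform}
$H_R$ is a vertex algebra over $R$. The invariant bilinear form of $M(1)$ with $(\1,\1)=1$ is unimodular on each weight space of $H_R$. The operators $L(\pm1)^j/j!$ preserve $H_R$.
\end{prop}

\pf The coefficients in Lemma \ref{lwick} lie in $R$, because $m(\Gamma)$ is an integer. The adjoint of $h(n)$ is $-h(-n)$, so $(e_\lambda,e_\mu)=\pm\delta_{\lambda,\mu}$. The operator $L(-1)^j/j!=D^{(j)}$ preserves $H_R$, and hence so does its adjoint $L(1)^j/j!$. \qed

\medskip
Fix a ring homomorphism $R\to\F$ and put $H=H_R\otimes_R\F$. The homomorphism extends to $R[\frac12]$, and $\omega=e_{(2,0,0,\ldots)}/\sqrt2$ lies in $H_R\otimes_RR[\frac12]$. Thus $H$ is a vertex operator algebra over $\F$ of CFT type and central charge $1$. It has the graded dimension of $M(1)$ and carries a nondegenerate invariant bilinear form.

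Let $e[n,k]$ denote the image in $H$ of the basis vector $b_n^k\1/\sqrt{k!}$. The vectors which govern the representations of $H$ are
$$x_{a,b}=e[p^a,p^b]\in H_{p^{a+b}}\qquad(a,b\geq0).$$

\begin{lem}\label{lx}
Let $x=x_{a,b}$ and $q=p^{a+b}$. Then:

(1) $D^{(j)}x=0$ unless $j=q(r-1)$ with $r\geq1$ prime to $p$.

(2) $x_mx_{a',b'}=\delta_{a,a'}\delta_{b,b'}\delta_{m,2q-1}\1$ for $m\geq0$.

(3) $(x_{-1})^p\1=0$.
\end{lem}

\pf Put $n=p^a$ and $k=p^b$, and apply Lemma \ref{lwick} with $e_\lambda=x$. The first equation of (\ref{edia}) splits $k$ into parts. By Proposition \ref{pbin}(2), a diagram contributes zero in $\F$ unless there is only one nonzero part. So there is an $l$ such that either
$${\rm (i)}\ \ i_{n,l}=k\qquad{\rm or}\qquad{\rm (ii)}\ \ j_{n,l}=k,$$
and all other entries $i$ and $j$ vanish. The power of $z$ is $-k(n+l)<0$ in case (i) and $k(l-n)\geq0$ in case (ii).

(1) For $e_\mu=\1$ only case (ii) occurs, and
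$$\sum_jz^jD^{(j)}x=Y(x,z)\1=\sum_{l\geq n}\alpha_{n,l}^k\,z^{k(l-n)}e[l,k].$$
By Proposition \ref{pab}, only the terms with $l=rn$ and $r$ prime to $p$ survive.

(2) Let $e_\mu=e[n',k']$ with $n'=p^{a'}$ and $k'=p^{b'}$. Negative powers of $z$ come from case (i), with $l=n'$ and $k\leq k'$. Here $m(\Gamma)=\binom{k'}{k}$, which is divisible by $p$ unless $k=k'$. If $k=k'$ the contribution is $\beta_{n,n'}^kz^{-k(n+n')}\1$. By Proposition \ref{pab} this is $\delta_{n,n'}z^{-2q}\1$.

(3) The power $z^0$ comes only from case (ii) with $l=n$. Thus
$$x_{-1}e[n,ck]=\sqrt{\binom{ck+k}{k}}\ e[n,ck+k]\qquad(c\geq0).$$
For $c=p-1$ the binomial coefficient is divisible by $p$. \qed

\section{Representations of $H$}

We now derive Theorem \ref{tA} from the relations of Lemma \ref{lx}. It is convenient to do this abstractly, since the argument applies to other algebras as well.

Let $U$ be a vertex operator algebra of CFT type over $\F$. An {\em oscillator system} in $U$ is a family of vectors $x^i\in U_{q_i}$ $(i\in I)$, where each $q_i$ is a power of $p$ and each power occurs finitely often, such that
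\begin{enumerate}
\item[(O1)] $D^{(j)}x^i=0$ for $0<j<q_i$ and for $j=(p-1)q_i$;
\item[(O2)] $x^i_mx^{i'}=\delta_{i,i'}\delta_{m,2q_i-1}\1$ for $m\geq0$;
\item[(O3)] $(x^i_{-1})^p\1=0$.
\end{enumerate}
By Lemma \ref{lx} the vectors $x_{a,b}$ form an oscillator system in $H$. For $r\in\Z$ we write $x^i[r]=x^i(rq_i)=x^i_{q_i(r+1)-1}$.

\begin{lem}\label{lmodes}
On every weak $U$-module,
$$Y(x^i,z)=\sum_{p\nmid r}x^i[r]z^{-q_i(r+1)},\qquad\bigl[x^i[r],x^{i'}[s]\bigr]=r\delta_{i,i'}\delta_{r+s,0},\qquad x^i[r]^p=0.$$
\end{lem}

\pf Write $x=x^i$ and $q=q_i$. We use Proposition \ref{pbin}(1) for all binomial coefficients. By (O1) and (\ref{eder}) we have $\binom{-m-1}{j}x_m=0$ for $0<j<q$ and for $j=(p-1)q$. If $q\nmid m+1$, take $j$ to be the remainder of $-m-1$ modulo $q$. The binomial coefficient is then $1$, so $x_m=0$. If $m+1=q(r+1)$ with $p\mid r$, take $j=(p-1)q$. The coefficient is $\binom{-r-1}{p-1}=1$, so $x[r]=0$. This proves the first formula.

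The second formula follows from (O2) and (\ref{ecom}), because
$$\binom{qr+q-1}{2q-1}=\binom r1\binom{q-1}{q-1}=r\quad{\rm in}\ \F.$$

In particular the coefficients of $Y^-(x,z)$ commute with each other, and so do those of $Y^+(x,z)$. Apply (\ref{enop}) $p$ times and use (O3). We get
\begin{align*}
0&=\sum_{j=0}^p\binom pjY^-(x,z)^jY^+(x,z)^{p-j}\\
&=Y^-(x,z)^p+Y^+(x,z)^p=\sum_rx[r]^pz^{-pq(r+1)},
\end{align*}
which is the third formula. \qed

\medskip
Let $\Sigma=\{(i,r)\mid i\in I,\ r\geq1,\ p\nmid r\}$. For $S\subset\Sigma$ consider the truncated polynomial ring
$$P_S=\F[\,y_{i,r}\mid(i,r)\in S\,]/(y_{i,r}^p),\qquad\deg y_{i,r}=rq_i,$$
and put $P=P_\Sigma$. For $(i,r)\in S$ let $x^i[-r]$ act on $P_S$ as $y_{i,r}$, and let $x^i[r]$ act as $r\,\partial/\partial y_{i,r}$. This action is irreducible, since every nonzero element has a nonzero constant among its iterated derivatives.

\begin{lem}\label{lsvn}
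Let $M$ be an admissible $U$-module, and let $\Omega$ be the common kernel of the operators $x^i[r]$ with $(i,r)\in\Sigma$. Letting $y_{i,r}$ act as $x^i[-r]$ gives a graded linear isomorphism $P\otimes\Omega\to M$ which commutes with all $x^i[r]$.
\end{lem}

\pf Let $S\subset\Sigma$ be finite. Consider the algebra with generators $x^i[\pm r]$, $(i,r)\in S$, and the relations of Lemma \ref{lmodes}. It has dimension at most $p^{2|S|}$ and acts irreducibly on $P_S$, so it is $\End(P_S)$. Hence each of its modules is the tensor product of $P_S$ with the common kernel of the $x^i[r]$, $(i,r)\in S$. Applied to $M$, this shows that $P_S\otimes\Omega\to M$ is injective for every $S$.

Now let $w\in M(n)$, and let $S$ be the finite set of pairs with $rq_i\leq n$. Then $w$ lies in the common kernel $K$ of the $x^i[r]$ with $(i,r)\in\Sigma\setminus S$. The space $K$ is an $\End(P_S)$-module, so $K=P_S\otimes\Omega$. This proves surjectivity. The last assertion follows from the commutation relations. \qed

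\medskip
The subalgebra of $U$ generated by the $x^i$ is obtained by applying their modes to $\1$. By Lemma \ref{lsvn} it is the image of $P\otimes\1$. Its graded dimension is therefore
\begin{equation}\label{echar}
\prod_{i\in I}f(t^{q_i}),\qquad{\rm where}\qquad f(t)=\prod_{r\geq1,\ p\nmid r}\frac{1-t^{pr}}{1-t^r}.
\end{equation}

\begin{prop}\label{posc}
Suppose that $U$ is generated by an oscillator system $(x^i)_{i\in I}$.

(1) $U$ is simple, and every admissible $U$-module is a direct sum of copies of $U$.

(2) $A_{n,m}(U)\cong\bigoplus_{l=0}^{\min\{m,n\}}\Hom_\F(U_{m-l},U_{n-l})$.

(3) If $I$ is infinite, then $U$ is not finitely generated, not $C_2$-cofinite and not regular.
\end{prop}

\pf (1) The operators $x^i[r]$ act irreducibly on $U\cong P$, so $U$ is simple. Let $M$ be admissible and choose a homogeneous basis of $\Omega$. For each basis vector $w$, the map $U\cong P\to P\otimes w\subset M$ commutes with the modes of the generators. It is therefore a homomorphism of $U$-modules. By Lemma \ref{lsvn}, $M$ is the direct sum of the images.

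(2) By (1), restricting $u(m-n)$ to the spaces $U_{m-l}$ gives an injective map from $A_{n,m}(U)$ to the right side. Let $S$ be the set of pairs with $rq_i\leq\max\{m,n\}$. Then $P_S$ agrees with $U$ in degrees up to $\max\{m,n\}$. An element of the right side extends by zero to an endomorphism of $P_S$ of degree $n-m$. This endomorphism is a linear combination of products of the operators $x^i[\pm r]$, $(i,r)\in S$, of total degree $n-m$. By repeated use of (\ref{eprod}), each such product acts on $M(m)$ as a single mode $u(m-n)$, with $u$ independent of the admissible module $M$. Taking for $M$ the shifts of $U$ proves surjectivity.

(3) For finite $J\subset I$ let $U^J$ be the vertex subalgebra generated by the $x^i$ with $i\in J$. It corresponds to the subring of $P$ in the variables $y_{i,r}$ with $i\in J$. Thus $U$ is the directed union of the proper subalgebras $U^J$, and is not finitely generated.

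For $j\geq2$ the weight of $u_{-j}v$ exceeds the weights of $u$ and $v$. By induction on the weight, any graded complement of $C_2(U)$ generates $U$. So $U$ is not $C_2$-cofinite.

Finally, let $M$ have as a basis the formal monomials $\prod_{(i,r)\in\Sigma}y_{i,r}^{c_{i,r}}$ with $0\leq c_{i,r}<p$, where $c_{i,r}=\delta_{r,1}$ for all but finitely many $(i,r)$. Let the $x^i[\pm r]$ act by the same formulas as on $P$. Under the operators with $i\in J$, the space $M$ is a direct sum of copies of $U^J$. This makes $M$ a weak $U^J$-module. These structures are determined by the action of the generators, so they are compatible as $J$ grows. Hence $M$ is a weak $U$-module. If $0\neq w\in M$, then $x^i[1]w\neq0$ for all but finitely many $i$. The operator $x^i[1]$ lowers degrees by $q_i$, and the $q_i$ are unbounded. So $M$ has no nonzero admissible submodule, and $U$ is not regular. \qed

\medskip
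\noindent{\bf Proof of Theorem \ref{tA}:} By Propositions \ref{pform} and \ref{posc}, it remains to show that the vectors $x_{a,b}$ generate $H$. We compute the graded dimension (\ref{echar}) of the subalgebra they generate. The product over $b$ telescopes, and we find
$$\prod_{a\geq0}\prod_{b\geq0}f\bigl(t^{p^{a+b}}\bigr)=\prod_{a\geq0}\ \prod_{p\nmid r}\frac1{1-t^{rp^a}}=\prod_{n\geq1}\frac1{1-t^n}.$$
This is the graded dimension of $H$. \qed

\medskip
The main use of $C_2$-cofiniteness in \cite{Z} is to prove that graded dimensions are modular. The next result shows that rationality cannot replace it over $\F$.

\begin{coro}\label{cfam}
For every sequence $s=(s_1,s_2,\ldots)$ of nonnegative integers there is a simple rational vertex operator algebra $H^s$ over $\F$, of CFT type and central charge $1$, which is its own only irreducible admissible module, is not $C_2$-cofinite, and has graded dimension
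$$\chi_s(t)=\prod_{n\geq1}(1-t^n)^{-1}\prod_{k\geq1}f\bigl(t^{p^k}\bigr)^{s_k}.$$
In particular $\dim H^s_{p^k}\geq s_k$. Given a countable subfield $K$ of $\F((t))$, the reduction of $\chi_s$ modulo $p$ is transcendental over $K$ for uncountably many $s$.
\end{coro}

\pf For $k\geq1$ let $T^k$ be the vertex subalgebra of $H$ generated by $x_{k,0}$. Its weights are divisible by $p$. The derivation $D^{(1)}$ kills $x_{k,0}$, so it vanishes on $T^k$. Let
$$H^s=H\otimes\bigotimes_{k\geq1}(T^k)^{\otimes s_k}$$
be the union of the finite tensor products. Its weight spaces are finite dimensional, and by the two preceding observations the conformal vector of $H$ is a conformal vector of $H^s$. The generators of the factors form an infinite oscillator system. Now apply Proposition \ref{posc} and (\ref{echar}).

We have $f(t)=1+t+\cdots$. So if two sequences of zeros and ones first differ at $k$, then their series $\chi_s$ differ modulo $p$ at $t^{p^k}$. This gives uncountably many reductions, and only countably many elements of $\F((t))$ are algebraic over $K$. \qed

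\medskip
For example, $K$ may be generated by $t$ and the reductions of all those Fourier expansions of modular forms, of any weight and level, which have integer coefficients.

\section{Semisimplicity of $A(V)$ and rationality}

In this section we prove Theorem \ref{tB}. We tensor $H$ with a simple vertex algebra which has a nonsplit extension that cannot be seen on the bottom level of a module.

The $\beta\gamma$-system is the vertex algebra on $\C[c_n,d_n\mid n\geq0]$ generated by the fields
$$Y(c_0,z)=\sum_{n\geq0}\Bigl(c_nz^n-\frac{\partial}{\partial d_n}z^{-n-1}\Bigr),\qquad Y(d_0,z)=\sum_{n\geq0}\Bigl(d_nz^n+\frac{\partial}{\partial c_n}z^{-n-1}\Bigr).$$
By (\ref{ejac}) the polynomials with integer coefficients form a vertex algebra over $\Z$, which we reduce to $\F$. The operator $\sum_jz^jD^{(j)}$ is the ring homomorphism given by $c_n\mapsto\sum_j\binom{n+j}{j}c_{n+j}z^j$ and by the same formula for $d_n$. So the ring ideal generated by all $c_n^p$ and $d_n^p$ is stable under the $D^{(j)}$, as well as under all modes. By skew symmetry it is an ideal of the vertex algebra. Let $Q$ be the quotient.

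The mode $(d_0)_0=\partial/\partial c_0$ is a derivation of $Q$. Its kernel $Z$ is a vertex subalgebra, spanned by the monomials which do not involve $c_0$.

\begin{lem}\label{lZ}
The modes of the vectors $d_0$ and $c_j$ $(j\geq1)$ act irreducibly on $Z$. In particular these vectors generate $Z$.
\end{lem}

\pf The modes of $d_0$ include multiplication by every $d_n$ and every $\partial/\partial c_n$. We have $c_j=D^{(j)}c_0$. If $e\neq0$ and $j$ is the largest power of $p$ dividing $e$, then $\binom ej\neq0$ in $\F$ by Proposition \ref{pbin}(1). By (\ref{eder}), the coefficient of $z^e$ in $Y(c_0,z)$ is then a multiple of a mode of $c_j$. This gives multiplication by $c_n$ for $n\geq1$, and every $\partial/\partial d_n$. So we have all multiplications and partial derivatives of the truncated polynomial ring $Z$. \qed

\medskip
Put $q=p^2$. Let $Q'$ be the space $Q$ with the vertex operators $Y'(u,z)=Y(u,z^q)$. The Jacobi identity is equivalent to weak commutativity together with weak associativity (see \cite{LL}). Both are preserved by this substitution, because $(z_1\pm z_2)^q=z_1^q\pm z_2^q$. Hence $Q'$ is a vertex algebra, and $Z$ becomes a subalgebra $Z'$. The operators $D^{(j)}$ of $Q'$ vanish for $0<j<q$. We grade $Q'$ by
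$$\wt c_n=p+nq,\qquad\wt d_n=q-p+nq.$$
This is $q$ times the grading of the $\beta\gamma$-system in which $c_0$ and $d_0$ have weights $1/p$ and $1-1/p$. It is therefore compatible with $Y'$. The weight spaces are finite dimensional and all weights are divisible by $p$. As in Corollary \ref{cfam},
$$B=H\otimes Z'$$
is a vertex operator algebra of CFT type with the conformal vector of $H$.

\medskip
\noindent{\bf Proof of Theorem \ref{tB}:} Let $X$ consist of the vectors $x_{a,b}$, $d_0$ and $c_j$ $(j\geq1)$. By Section 4 and the proof of Lemma \ref{lZ}, $B$ is a truncated polynomial ring on which the modes of $X$ give all multiplications and partial derivatives. So $B$ is simple and generated by $X$.

For $u,v\in X$ and $m\geq0$ we have $u_mv\in\F\1$. By (\ref{ecom}), the commutators of modes of $X$ are scalars on any weak module. Moreover $u(0)=0$ on any weak module, for every $u\in X$. For $u=x_{a,b}$ this is part of Lemma \ref{lmodes}. For $u\in Z'$, the first step in the proof of that lemma gives $u_m=0$ unless $q\mid m+1$. This applies to $m=\wt u-1$ when $u$ is $d_0$ or $c_j$, because these vectors have weight $\pm p$ modulo $q$.

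Let $M$ be admissible and $w\in M(0)$. By the previous paragraph, the submodule generated by $w$ is spanned by the vectors $u^1(-k_1)\cdots u^j(-k_j)w$ with $j\geq0$, $u^i\in X$ and $k_i\geq1$. Its degree zero part is thus $\F w$. Apply this to $M\oplus B$. For $v\in B$, every vector of $M(0)\oplus\F\1$ is an eigenvector of $v(0)$. So $v(0)$ acts on $M(0)$ by the same scalar as on $\1$. Hence $A(B)=\F$.

Suppose that $M$ is irreducible and $0\neq w\in M(0)$. The submodule of $M\oplus B$ generated by $(w,\1)$ has a one dimensional degree zero part which generates it. It therefore has a unique maximal graded submodule. Both $M$ and $B$ are irreducible quotients of it, so $M\cong B$.

Finally, $H\otimes Q'$ is an admissible $B$-module containing $B$. If $B$ were rational, there would be a $B$-module projection $\pi$ onto $B$. The operator $\partial/\partial c_0$ is a mode of $d_0\in B$, so
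$$\frac{\partial}{\partial c_0}\pi(\1\otimes c_0)=\pi(\1)=\1.$$
But $\partial/\partial c_0$ vanishes on $B$. This contradiction completes the proof. \qed

\section{Characteristic zero}

Let $V$ be a rational vertex operator algebra over $\C$. By \cite{DLM2}, $A(V)$ is finite dimensional, there are finitely many irreducible admissible modules $W^1,\ldots,W^s$, and they are ordinary. Grade them so that $W^i(0)\neq0$. By \cite[Section 4]{DJ1},
\begin{equation}\label{eDJ}
A_{n,m}(V)\cong\bigoplus_{l=0}^{\min\{m,n\}}\bigoplus_{i=1}^s\Hom_\C(W^i(m-l),W^i(n-l)).
\end{equation}
Recall from \cite{Z} that $A(V)$ is the quotient of $V$ by the span of the vectors $u\circ v=\Res_z(1+z)^{\wt u}z^{-2}Y(u,z)v$, with product $u*v=\Res_z(1+z)^{\wt u}z^{-1}Y(u,z)v$. Let $g$ be the minimal polynomial of $\omega$ in $A(V)$. Both parts of Theorem \ref{tC} come from reading the single relation $g(\omega)=0$ on a whole module instead of on its bottom level.

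\begin{lem}\label{lrel}
There is an integer $N\geq2$ such that, for every vector $w$ of every weak $V$-module, $g(L(0))w$ is a linear combination of vectors
$$L(0)^eu(-k)v(k)w\qquad(u,v\in V_{\leq N},\ k\geq1,\ e\geq0).$$
\end{lem}

\pf In (\ref{ejac}) take $(m,n,r)=(\wt u,\wt v,-2)$ and $(m,n,r)=(\wt u,\wt v-1,-1)$. On any weak module this gives
\begin{align*}
(u\circ v)(0)&=\sum_{k\geq1}k\bigl(u(-k)v(k)-v(-k)u(k)\bigr),\\
(u*v)(0)&=u(0)v(0)+\sum_{k\geq1}\bigl(u(-k)v(k)+v(-k)u(k)\bigr).
\end{align*}
Put $\omega^0=\1$ and $\omega^{j+1}=\omega*\omega^j$, and write $g(t)=\sum g_jt^j$. Then $\sum g_j\omega^j$ is a finite sum $\sum u^i\circ v^i$. Choose $N\geq2$ so that $V_{\leq N}$ contains all $u^i$ and $v^i$, and all $\omega^j$ with $j\leq\deg g$. By the second formula and induction on $j\leq\deg g$, the vector $\omega^j(0)w-L(0)^jw$ is a combination of the required kind. By the first formula, so is $\sum g_j\omega^j(0)w$. \qed

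\medskip
\noindent{\bf Proof of Theorem \ref{tC}:} Take $N$ as in Lemma \ref{lrel}.

(1) Let $W=W^i$. There is a number $h$ such that $L(0)=h+n$ on $W(n)$. For all large $n$ we have $g(h+n)\neq0$, and Lemma \ref{lrel} gives
$$W(n)=\sum_{k\geq1}\ \sum_{u\in V_{\leq N}}u(-k)W(n-k).$$
So the numbers $\sigma_n=\sum_{j\leq n}\dim W(j)$ satisfy $\sigma_n\leq(d+1)\sigma_{n-1}$ for large $n$. This proves the first bound, and the second follows from (\ref{eDJ}). The module $V$ is generated by $\1$, so it is a finite direct sum of irreducible modules. Hence its graded dimension converges as well.

(2) The condition is clearly necessary. Conversely, let $M^j$ be the space of vectors killed by all products of $j$ operators $v(k)$ with $v\in V_{\leq N}$ and $k\geq1$. Thus $M^0=0$, and we assume that $M=\bigcup_jM^j$. Let $\Lambda$ be the set of roots of $g$. Let $M'$ be the sum of the generalized eigenspaces of $L(0)$ with eigenvalues in $\Lambda+\Z_+$. It is stable under $L(0)$ and under all $u(-k)$ with $k\geq1$.

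Suppose that $M^{j-1}\subset M'$ and $w\in M^j$. Lemma \ref{lrel} shows that $g(L(0))w\in M'$, and hence $w\in M'$. By induction $M=M'$. In each class modulo $\Z$ the eigenvalues of $L(0)$ on $M$ are bounded below, so they define an admissible grading. As $V$ is rational, $M$ is a direct sum of irreducible ordinary modules. \qed

\begin{remark}
Both parts use that $g(h+n)\neq0$ for large $n$, or that $L(0)$ separates the degrees, and both fail over $\F$. Part (1) fails by Corollary \ref{cfam}. The module $M$ in the proof of Proposition \ref{posc}(3) satisfies the condition in part (2) for every $N$, and is not admissible.
\end{remark}

\section{Appendix}

We collect here the congruences used above. All equalities are in $\F$.

\begin{prop}\label{pbin}
Let $q$ be a power of $p$.

(1) If $m=qm_1+m_0$ and $j=qj_1+j_0$ with $m_1\in\Z$, $j_1\geq0$ and $0\leq m_0,j_0<q$, then $\binom mj=\binom{m_1}{j_1}\binom{m_0}{j_0}$.

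(2) If $k_1+\cdots+k_r=q$ with all $k_i\geq0$, and at least two of the $k_i$ are nonzero, then the integer $q!/(k_1!\cdots k_r!)$ is zero in $\F$.
\end{prop}

\pf Part (1) is Lucas' theorem. It follows by comparing coefficients in the identity $(1+z)^m=(1+z^q)^{m_1}(1+z)^{m_0}$ in $\F[[z]]$. Part (2) follows from $(z_1+\cdots+z_r)^q=z_1^q+\cdots+z_r^q$. \qed

\begin{prop}\label{pab}
The images of $\alpha_{n,l}$ and $\beta_{n,l}$ in $\F$ vanish unless $n$ and $l$ have the same $p$-adic valuation. If $n$ is a power of $p$, then $\beta_{n,n}=1$.
\end{prop}

\pf Each of $\alpha_{n,l}^2$ and $\beta_{n,l}^2$ is a product $EE'$ of two positive integers with $nE=lE'$. Indeed, in $\Z$ we have
$$n\binom ln=l\binom{l-1}{n-1},\qquad n\binom{n+l-1}{n}=l\binom{n+l-1}{l}.$$
If $n$ and $l$ have different valuations, then $p$ divides $E$ or $E'$. This proves the first assertion. If $n$ is a power of $p$, then $n$ is odd, and $\beta_{n,n}=\binom{2n-1}{n}=1$ by Proposition \ref{pbin}(1). \qed

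\end{document}
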